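# Linear separability by least squares: a short proof of Kuchelmeister's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchelmeister found an exact formula for the probability that Gaussian data with single-index labels are linearly separable. We give a short, self-contained proof. It rests on one observation: in a one-sided least squares problem, the probability that a given set of rows is active does not change when Gaussian regressors are added, as long as those rows outnumber the regressors. The proof needs no kinematic formula, facet description, projection algorithm or analytic continuation. It also sharpens Kuchelmeister's upper bound and settles the case with both intercept and signal, which he left open.

## 1. Introduction

### 1.1 The theorem

Let $1\le p<n$, and let $(x_j,y_j)\in\mathbb R^p\times\{\pm1\}$, $j\in[n]$, be i.i.d. Assume that $x_j\sim\mathcal N(0,I_p)$ and that the law of $y_j$ given $x_j$ depends only on $x_j^T\beta^*$, where $\beta^*\ne0$. Put
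$$
S(n,p)=\mathbb P[\exists\beta\ \forall j:\ y_jx_j^T\beta>0],\qquad v_j=\frac{y_jx_j^T\beta^*}{\|\beta^*\|},\qquad \delta=\mathbb P[v_1>0].
$$

Inequalities between vectors are entrywise, and $v_J$ is the restriction of $v$ to $J\subset[n]$. Throughout, $\xi\sim\mathcal N(0,1)$ and $g\sim\mathcal N(0,I_n)$. We write $\varphi$ for the standard normal density and $\Phi(z)=\frac12+\int_0^z\varphi$ for $z\in\mathbb C$. For fixed $v$ with nonzero entries and $|J|\ge2$, define
$$
a_J=\mathbb E\prod_{j\in J}\Phi\Big(\frac{i\xi v_j}{\|v_J\|}\Big),\qquad 
b_J=\mathbb E\prod_{j\notin J}\Phi\Big(\frac{\xi v_j}{\|v_J\|}\Big).
$$

Let $P=\mathbb Rv+[0,\infty)^n$. Its *intrinsic volume* $\nu_k$ is the probability that the Euclidean projection $\Pi_Pg$ lies in the relative interior of a $k$-dimensional face. In particular, $\nu_k=0$ for $k>n$.

**Theorem 1** (Kuchelmeister [1, Theorems 3 and 6]).

(a) *If $v$ has nonzero entries of both signs, then $\nu_0=0$,*
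$$
\nu_{n-k}=\sum_{|J|=k+1}a_Jb_J\qquad(1\le k\le n-1),
$$
$$
\nu_n=\mathbb P\Big[\min_{v_j>0}\frac{g_j}{v_j}\ge\max_{v_j<0}\frac{g_j}{v_j}\Big]=1-\sum_{k=1}^{n-1}\nu_k .
$$

(b) *Let $A_N$ be the event that the first $N$ entries of $v$ are positive and the rest are negative. Then*
$$
S(n,p)=\delta^n+(1-\delta)^n+2\sum_{N=1}^{n-1}\binom nN\delta^N(1-\delta)^{n-N}\sum_{j\ge1\text{ odd}}\mathbb E[\nu_{n-p+1+j}\mid A_N].
$$

### 1.2 Earlier work

The case without signal is the formula of Wendel and Cover [2, 3]. Candès and Sur [4] reduced the problem with signal to the cone $P$ and found its asymptotic phase transition.

The only complete proof of Theorem 1 that I know is the one in [1]. It has five parts:

1. A comparison of four notions of separability.
2. The conic kinematic (Crofton) formula, which is quoted.
3. An algorithmic proof of the facet description of $P$.
4. An algorithm for $\Pi_P$, with proofs of termination and correctness.
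5. A seven-step analytic continuation and limiting argument for $a_J$, following Kabluchko and Zaporozhets [5].

Other work bears on parts 2 and 5. Amelunxen and Lotz [6] give an elementary proof of the Crofton formula, using the faces of random intersections and the Euler and Gauss–Bonnet relations. Kabluchko and Schange [7] obtain related orthant formulas, and Schange [8] gives a direct proof of a multidimensional version. These formulas concern nonsingular covariances, whereas $a_J$ is a singular boundary case.

### 1.3 What is new

The main contribution is the proof of Theorem 1 in Section 2, which replaces all five parts. Its key step, Lemma 3, is a single regression computation that yields both the intrinsic volumes and their relation to separability. Beyond elementary facts about Gaussian vectors and convex sets, the only outside result it uses is Fourier inversion.

Two further results follow from the same argument.

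- Theorem 2 strengthens the upper bound [1, Theorem 4], the other main result of that paper.
- Theorem 3 gives the formula with both intercept and signal, left open in [1, Section 1.4].

Several ingredients are classical. Splitting a Gaussian projection according to its active set goes back at least to Kudô [9]. The one-sided quadratic loss appears in [4]. Lemma 1 and identity (2) have known counterparts for general cones [10, Section 3.2], where the counterpart of (2) is deduced from the Crofton formula. Lemma 4 uses the Fourier method for internal angles; see Rogers [11], who credits Daniels, Donoho and Tanner [12], and Kabluchko and Schange [13].

## 2. Proof of Theorem 1

Rotate so that $\beta^*$ points along $e_1$. The last $p-1$ coordinates of $x_j$ are independent of $(x_{j1},y_j)$, and multiplying them by $y_j$ preserves their conditional law. Hence the matrix with rows $y_jx_j^T$ has columns $v,w_1,\dots,w_{p-1}$, where the $w_k$ are independent $\mathcal N(0,I_n)$ vectors, independent of $v$.

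Call a subspace *positive* if it contains a vector $>0$. The data are separable exactly when these columns span a positive subspace.

Now fix $v$ with nonzero entries, take independent $\mathcal N(0,I_n)$ vectors $w_1,w_2,\dots$, and let $p$ vary. Put
$$
L_p=\operatorname{span}(v,w_1,\dots,w_{p-1}),\qquad s_p=\mathbb P[L_p\text{ is positive}].
$$
Thus $S(n,p)$ is the average of $s_p$ over $v$. For $1\le p<n$, define a polyhedral cone and an *active set* by
$$
K_p=L_p+[0,\infty)^n,\qquad D_p=\operatorname{supp}\,(w_p-\Pi_{K_p}w_p).
$$
Note that $K_1=P$.

**Lemma 1.** $s_p+s_{p+1}=2\,\mathbb P[D_p=\varnothing]$.

*Proof.* Let $C=L_p+(0,\infty)^n$. If both $\pm w_p$ lie in $C$, then adding them gives $0\in C$, so $L_p$ is positive. Conversely, if $L_p$ is positive, then $C=\mathbb R^n$ contains both.

Similarly, at least one of $\pm w_p$ lies in $C$ if and only if $L_{p+1}$ is positive. To see the "if" direction, let $\ell+\lambda w_p>0$ with $\ell\in L_p$. Divide by $|\lambda|$ if $\lambda\neq0$, and use $C=\mathbb R^n$ if $\lambda=0$.

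Inclusion–exclusion and symmetry now give
$$
s_p+s_{p+1}=\mathbb P[w_p\in C]+\mathbb P[-w_p\in C]=2\,\mathbb P[w_p\in C].
$$
The boundary of a convex set is null and $w_p$ is independent of $C$, so we may replace $C$ by its closure $K_p$. ∎

Almost surely, any $p$ rows of the matrix $(v,w_1,\dots,w_{p-1})$ are linearly independent, because each maximal minor is a nonzero polynomial in the Gaussian entries. So for $|J|>p$ there is a unique $r\in w_p+L_p$ minimizing $\|r_J\|$. We call it the *$J$-residual*: it is the full residual vector of the least squares fit that uses only the rows in $J$. It is characterized by the normal equations
$$
\langle r_J,\ell_J\rangle=0\quad\text{for all }\ell\in L_p. \tag{1}
$$
Write $r^-=\min(r,0)$, entrywise.

**Lemma 2.** *Almost surely the following hold.*

(i) *$w_p-\Pi_{K_p}w_p=r^-$ for some $r\in w_p+L_p$ with $r^-\perp L_p$.*

(ii) *Either $D_p=\varnothing$ or $|D_p|>p$.*

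(iii) *For $|J|>p$, we have $D_p=J$ if and only if the $J$-residual is negative on $J$ and nonnegative off $J$. In that case the vector $r$ in (i) is the $J$-residual.*

*Proof.* The points of $K_p$ are $w_p-r+z$ with $r\in w_p+L_p$ and $z\ge0$. For given $r$, the one closest to $w_p$ is $w_p-r^-$. Projecting therefore amounts to minimizing $\|r^-\|^2$ over $w_p+L_p$. Since the projection exists and is unique, minimizers exist and all have the same $r^-$.

The function $\|r^-\|^2$ is convex with gradient $2r^-$. So $r$ is a minimizer exactly when $r^-\perp L_p$, which proves (i). If $r^-\ne0$, this orthogonality is a linear dependence among the rows in $D_p$, which proves (ii). Finally, when $r$ is negative exactly on $J$, the condition $r^-\perp L_p$ is the same as (1). This proves (iii). ∎

For $|J|\ge2$, put $u=v/\|v_J\|$, and let $H$ be the hyperplane of $\mathbb R^J$ orthogonal to the unit vector $u_J$. Let $\eta$ be a standard Gaussian vector in $H$.

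**Lemma 3.** *If $|J|>p$, then $\mathbb P[D_p=J]=\mathbb P[\eta>0]\,b_J$. In particular, this probability does not depend on $p$.*

*Proof.* For $k\le p$, put
$$
\xi_k=\langle u_J,(w_k)_J\rangle,\qquad h_k=w_k-\xi_ku .
$$
The three Gaussian objects $(h_k)_J$, $\xi_k$ and $(w_k)_{J^c}$ are independent.

Split the matrix $(h_1,\dots,h_p)$ into the block $G$ of rows in $J$ and the block $G'$ of the remaining rows. Then $G$ and $G'$ are independent. The columns of $G$ are independent copies of $\eta$. The columns of $G'$ are independent copies of the centered Gaussian vector $\zeta=g_{J^c}-\xi u_{J^c}$, where $g$ and $\xi$ are independent.

The elements of $w_p+L_p$ are the vectors $\lambda u+\sum_kc_kh_k$ with $c_p=1$. The restriction of such a vector to $J$ has squared norm $\lambda^2+\|Gc\|^2$. Hence the $J$-residual is
$$
r_J=Gc,\qquad r_{J^c}=G'c,\qquad\text{where } c \text{ minimizes } \|Gc\| \text{ subject to } c_p=1 .
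$$
Since $p\le\dim H$, the matrix $G$ has rank $p$ almost surely. So $Gc\neq0$, and $c$ is a function of $G^TG$. This has two consequences.

- Applying an orthogonal map of $H$ to the columns of $G$ preserves the law of $G$ and leaves $c$ unchanged. So $Gc$ has uniformly distributed direction in $H$, and $\mathbb P[Gc<0]=\mathbb P[\eta>0]$.
- Given $G$, the vector $G'c$ has the law of $\|c\|\zeta$. Conditioning on $\xi$ in the definition of $\zeta$ gives
$$
\mathbb P[G'c\ge0\mid G]=\mathbb P[\zeta\ge0]=\mathbb E\prod_{j\notin J}\Phi(-\xi u_j)=b_J .
$$

Multiply these probabilities and apply Lemma 2(iii). ∎

We use Fourier inversion in the following form. If $f$ is continuous and integrable on $\mathbb R^d$, and $\hat f(t)=\int e^{i\langle t,s\rangle}f(s)\,ds$ is integrable, then $f(0)=(2\pi)^{-d}\int\hat f$.

**Lemma 4.** $\mathbb P[\eta>0]=a_J$.

*Proof.* Let $\psi(t)=\int_0^\infty e^{itx}\varphi(x)\,dx$. Integration by parts gives $\psi'=i\varphi(0)-t\psi$. Together with $\psi(0)=\frac12$ and $|\psi'|\le\varphi(0)<\frac12$, this yields
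$$
\psi(t)=e^{-t^2/2}\Phi(it),\qquad |\psi(t)|\le\min(1,1/|t|).
$$

Put $f(s)=\varphi(s)\,\mathbb P[\eta+su_J>0]$. This function is continuous, because each $\eta_j$ has positive variance $1-u_j^2$. If $\xi$ is independent of $\eta$, then $\gamma=\eta+\xi u_J$ is standard Gaussian in $\mathbb R^J$, and $\xi=\langle u_J,\gamma\rangle$. Therefore
$$
\hat f(t)=\mathbb E\big[e^{it\langle u_J,\gamma\rangle}\mathbf 1_{\{\gamma>0\}}\big]=\prod_{j\in J}\psi(tu_j)=e^{-t^2/2}\prod_{j\in J}\Phi(itu_j).
$$
Since $|J|\ge2$, this is $O(t^{-2})$ and hence integrable. Inversion gives
$$
\mathbb P[\eta>0]=\sqrt{2\pi}\,f(0)=\frac1{\sqrt{2\pi}}\int\hat f=a_J. \qquad∎
$$

Lemmas 3 and 4 show that $\mathbb P[D_p=J]=a_Jb_J=\mathbb P[D_1=J]$ whenever $|J|>p$. With Lemmas 1 and 2(ii), we obtain, for $1\le p<n$,
$$
\boxed{\ \frac{s_p+s_{p+1}}2=1-\sum_{|J|>p}a_Jb_J=\mathbb P\big[|D_1|\le p\big].\ } \tag{2}
$$

**Proof of Theorem 1(a).** Take $p=1$ and $g=w_1$. We have $D_1=\varnothing$ exactly when $g\in P$, that is, when $g\ge\lambda v$ for some real $\lambda$. This is the event displayed in the formula for $\nu_n$. On this event, $\Pi_Pg=g$ is almost surely interior to $P$.

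Suppose instead that $D_1=J$, where $|J|\ge2$. By Lemma 2,
$$
\Pi_Pg=g-r^-=\lambda v+\sum_{j\notin J}r_je_j
$$
for some $\lambda$, where $r$ is the $J$-residual. Almost surely all $r_j$ with $j\notin J$ are strictly positive, because each is unconditionally a nondegenerate Gaussian.

The vector $r^-$ is orthogonal to $v$, negative on $J$, and zero elsewhere. It therefore exposes the face $\mathbb Rv+\sum_{j\notin J}[0,\infty)e_j$ of $P$. This face has dimension $n-|J|+1$, and $\Pi_Pg$ lies in its relative interior. Thus $\nu_0=0$, and
$$
\nu_n=\mathbb P[D_1=\varnothing],\qquad \nu_{n-k}=\mathbb P[|D_1|=k+1]=\sum_{|J|=k+1}a_Jb_J\quad(1\le k<n).
$$
These probabilities sum to one. ∎

**Proof of Theorem 1(b).** If all entries of $v$ have the same sign, then $s_p=1$. This case has probability $\delta^n+(1-\delta)^n$.

Otherwise $s_1=0$, and by part (a), identity (2) reads
$$
s_p+s_{p+1}=2(\nu_{n-p+1}+\nu_{n-p+2}+\dots+\nu_n).
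$$
Induction on $p$ gives $s_p=2(\nu_{n-p+2}+\nu_{n-p+4}+\cdots)$. Now average over $v$. The entries of $v$ are i.i.d. and each $\nu_k$ is invariant under permuting them, so the $\binom nN$ sign patterns with $N$ positive entries contribute equally. Each has probability $\delta^N(1-\delta)^{n-N}$. ∎

**Remark (matching the notation of [1]).** In [1], the set $J$ is written as $L\cup R$, according to the signs of the $v_j$. If either part is empty, then $H$ is not positive, so $a_J=0$ by Lemma 4. Such terms may therefore be kept or omitted.

Also, [1] writes $\mathbb E[a_Jb_J\mid A_N]$ as one expectation over $v$ and two independent Gaussians. Fubini's theorem permits this. Indeed, for distinct $k,l\in J$, Cauchy–Schwarz gives $\int|\hat f|\le4\|v_J\|\,|v_kv_l|^{-1/2}$. This has finite mean because the $|v_j|$ are independent half-normal variables.

## 3. The upper bound

Let $\sigma=\min(\delta,1-\delta)$. Using concentration of intrinsic volumes, Kuchelmeister [1, Theorem 4] proved that
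$$
\frac{2(p-1)}n+\Big(4+\frac1{\sqrt2}\Big)\sqrt{\frac tn}\le\sigma\quad\Longrightarrow\quad S(n,p)\le3e^{-t}.
$$
Related bounds under other hypotheses appear in [14, 15]. Identity (2) gives a stronger statement.

**Theorem 2.** *In the setting of Section 1.1,*
$$
S(n,p)\le\mathbb P\big[\mathrm{Bin}(n,\tfrac\delta2)\le p-1\big]+\mathbb P\big[\mathrm{Bin}(n,\tfrac{1-\delta}2)\le p-1\big].
$$
*In particular, for $\sigma>0$ and $t\ge0$,*
$$
\frac{2(p-1)}n+2\sqrt{\frac{\sigma t}n}\le\sigma\quad\Longrightarrow\quad S(n,p)\le2e^{-t}.
$$

This implies the bound of [1], because $2\sqrt\sigma\le\sqrt2$. When $\sigma=0$, the hypothesis in [1] forces $t=0$, and that bound is trivial.

*Proof.* Since $s_p\le s_{p+1}$, identity (2) gives $s_p\le\mathbb P[|D_1|\le p]$. Write $g=w_1$. By Lemma 2(i), we have $D_1=\{j:g_j<\lambda v_j\}$ for some random $\lambda$. Put
$$
B_\pm=\{j:\ g_j<0,\ \pm v_j>0\}.
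$$
Then $D_1\supset B_+$ if $\lambda\ge0$, and $D_1\supset B_-$ if $\lambda\le0$. If $D_1$ is nonempty, then $v$ takes both signs on it, because $r^-\perp v$. Hence $|D_1|\le p$ forces $|B_+|\le p-1$ or $|B_-|\le p-1$.

After averaging over $v$, the sizes $|B_\pm|$ have the two stated binomial laws. This proves the first claim.

Both sizes stochastically dominate $X\sim\mathrm{Bin}(n,\sigma/2)$, whose mean is $\mu=n\sigma/2$. The hypothesis of the second claim says that $p-1\le\mu-\sqrt{2\mu t}$. Chernoff's inequality $\mathbb P[X\le\mu-\sqrt{2\mu t}]\le e^{-t}$ finishes the proof. ∎

## 4. Intercept and signal together

The proof also works with several fixed columns in place of $v$. Let $V$ be an $n\times d$ matrix in which any $d$ rows are linearly independent. For $|J|>d$, let $V_J$ be the block of rows in $J$, and let $u_1,\dots,u_n\in\mathbb R^d$ be the rows of $U=V(V_J^TV_J)^{-1/2}$. With $\xi\sim\mathcal N(0,I_d)$, put
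$$
a_J(V)=\mathbb E\prod_{j\in J}\Phi(i\langle u_j,\xi\rangle),\qquad b_J(V)=\mathbb E\prod_{j\notin J}\Phi(\langle u_j,\xi\rangle).
$$

**Theorem 3.** *Let $d\le p<n$. The columns of $V$, together with $p-d$ independent $\mathcal N(0,I_n)$ vectors, span a positive subspace with probability*
$$
s_p=1-2\sum_{|J|\in\{p+1,\,p+3,\,\dots\}}a_J(V)\,b_J(V).
$$

*Proof.* Let $L_p$ be the column span of $(V,w_d,\dots,w_{p-1})$. Any $p$ rows of $V$ have rank $d$, so any $p$ rows of this larger matrix are almost surely independent. Lemmas 1 and 2 therefore hold with the same proofs.

In Lemma 3, note that $U_J$ has orthonormal columns, and take
$$
H=\ker U_J^T,\qquad \xi_k=U_J^T(w_k)_J,\qquad h_k=w_k-U\xi_k\quad(d\le k\le p).
$$
Now $\zeta=g_{J^c}-U_{J^c}\xi$, and $G$ has $p-d+1\le|J|-d=\dim H$ columns. The same proof gives $\mathbb P[D_p=J]=\mathbb P[\eta>0]\,b_J(V)$.

In Lemma 4, take $f(s)=(2\pi)^{-d/2}e^{-\|s\|^2/2}\,\mathbb P[\eta+U_Js>0]$ on $\mathbb R^d$. As before,
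$$
\hat f(t)=\prod_{j\in J}\psi(\langle u_j,t\rangle)=e^{-\|t\|^2/2}\prod_{j\in J}\Phi(i\langle u_j,t\rangle).
$$
It remains to check the hypotheses of Fourier inversion.

*Continuity of $f$.* Any $d+1$ rows of $U_J$ satisfy a linear relation with all coefficients nonzero. So no coordinate vanishes identically on $H$, and every $\eta_j$ has positive variance.

*Integrability of $\hat f$.* Keep $d+1$ of the factors $|\psi(\langle u_j,t\rangle)|$, call them $m_0,\dots,m_d$, and bound the others by $1$. The smallest $m_k$ is at most the geometric mean of the other $d$. Hence
$$
|\hat f|\le\sum_{k=0}^d\ \prod_{j\ne k}m_j^{1+1/d}.
$$
Each summand is integrable by a linear change of variables, since $|\psi|^{1+1/d}$ is integrable on $\mathbb R$.

Inversion gives $\mathbb P[\eta>0]=a_J(V)$. As in (2), it follows that
$$
(1-s_p)+(1-s_{p+1})=2\sum_{|J|>p}a_J(V)\,b_J(V).
$$
Downward induction from $s_n=1$ completes the proof. ∎

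Return to the setting of Section 1.1, and let $S_0(n,p)$ be the probability of separability with an intercept. The relevant matrix has rows $y_j(1,x_j^T)$. After rotation, its first two columns form the matrix $V$ with rows $(y_j,v_j)=y_j(1,x_{j1})$. Any two of these rows are almost surely independent, because the $x_{j1}$ are distinct. The other $p-1$ columns are standard Gaussian and independent of $V$.

Apply Theorem 3 with $d=2$ and $p+1$ columns in total, and average over $V$. For $p+1<n$, exchangeability gives
$$
S_0(n,p)=1-2\sum_{\substack{m=p+2,\,p+4,\,\dots\\ m\le n}}\binom nm\,\mathbb E\big[a_{[m]}(V)\,b_{[m]}(V)\big].
$$
This is the formula for the case left open in [1].
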